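\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\pr}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\tphi}{\widetilde\phi}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Sym}{Sym}

\title{Slope inequalities for arbitrary families of smooth complete intersections}
\author{Claude}
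\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the canonical slope inequality for all relatively minimal fibrations over a curve whose general fibre is a smooth complete intersection of general type, except possibly for finitely many multidegrees in each dimension. This follows from the Chow stability of the canonical embedding of the fibre, which we obtain by reduction to positive characteristic. If the degrees are large, all the Veronese embeddings are Chow stable. For complete intersections in a projective bundle with smooth general fibre no multidegree is excluded. In the balanced case we show that the numerical criterion of Barja and Stoppino applies to every positive power of $\cO_X(1)$.
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n\ge2$, and let $f\colon X\to B$ be a fibration onto a smooth curve, with general fibre $F$. A divisor $L$ on $X$ is called \emph{$f$-positive} when its Cornalba--Harris invariant
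\begin{equation}\label{fpos}
e(L):=L^n-n\frac{L_{|F}^{n-1}}{h^0(F,L_{|F})}\deg f_*\cO_X(L)
\end{equation}
is non-negative. For $L=K_f=K_X-f^*K_B$ this is the \emph{slope inequality}
\begin{equation}\label{slope}
K_f^n\ge n\frac{K_F^{n-1}}{p_g(F)}\deg f_*\cO_X(K_f).
\end{equation}

For relatively minimal surfaces, \eqref{slope} is due to Cornalba and Harris \cite{CH} and to Xiao \cite{Xiao}. In each dimension $n\ge3$ there are counterexamples with $X$ smooth and $K_f$ ample, constructed by Hu and Zhang \cite{HZ}. So one has to ask for which fibres it holds. By \cite{CH} and \cite{Bost}, it is enough that the canonical embedding of $F$ be Chow semistable. Donaldson's theorem \cite{Don} gives the stability of sufficiently high pluricanonical embeddings, but says nothing about the canonical one.

Complete intersections are a natural class to test. Enokizono \cite{Eno} studied families of complete intersection curves. In arbitrary dimension, Barja and Stoppino treated hypersurfaces in a projective bundle $\pr_B(\cE)$ in \cite{BShyp}. In \cite{BS} they considered intersections $X=X_1\cap\dots\cap X_c$ of divisors $X_i\equiv k_iH-y_i\Sigma$, where $H$ is the tautological class, $\Sigma$ is a fibre and $\cE$ has rank $r=n+c$. Their Theorem 1.5 shows that
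\begin{equation}\label{numerical}
c\,\mu(\cE)\ge\sum_{i=1}^c\frac{y_i}{k_i}
\end{equation}
is equivalent to the $f$-positivity of $\cO_X(h)$ for $h<\min k_i$. When $X$ is \emph{balanced}, that is $k_i=k$ for all $i$, it also treats $h\gg0$, apart from the case of equality in \eqref{numerical}. For balanced $X$ with fibres of general type, it states the equivalence of \eqref{numerical} and \eqref{slope} in three ranges: $(c-1)k<r$; $c\le4$ and $k\gg0$; $c$ fixed and $r\gg0$.

\bigskip

In the first part of this paper we drop the assumption that $X$ is a complete intersection, and we put no condition on the special fibres. For a complete intersection $F\subset\pr^{r-1}$ of dimension $n-1$ and degrees $k_1,\dots,k_c\ge2$, we write
\[
k_J=\sum_i k_i,\qquad D=\prod_i k_i,\qquad a=k_J-r,\qquad\text{so that }\omega_F=\cO_F(a).
\]

\begin{theorem}[Corollary \ref{cor:slope}]\label{intro:slope}
Let $f\colon X\to B$ be a fibration with $X$ normal of dimension $n$, and with $K_X$ $\mathbb Q$-Cartier and $f$-nef. Suppose that $F$ is a smooth complete intersection of general type. Then the slope inequality \eqref{slope} holds, except possibly when the multidegree of $F$ belongs to a finite set depending only on $n$. In particular it holds if $c$ is large with respect to $n$. It also holds whenever $k_J\ge r^4$.
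\end{theorem}

This is the case $h=a$ of the following result, in which $F$ is not assumed to be general in moduli.

\begin{theorem}[Theorems \ref{thm:chow} and \ref{thm:fpos}]\label{intro:chow}
For each $n\ge2$ there is a constant $a_0(n)$ with the following property. Let $F\subset\pr^{r-1}$ be a smooth complete intersection of dimension $n-1$, and let $h\ge1$. Assume one of the following:
\begin{itemize}
\item[(i)] $h\ge a\ge a_0(n)$;
\item[(ii)] $k_J\ge r^4$ and $h\ge r^4/2$;
\item[(iii)] $k_i\ge r^4$ for all $i$.
\end{itemize}
Then the embedding of $F$ by $|\cO_F(h)|$ is Chow stable. Consequently, on a normal variety fibred over a curve with general fibre $F$, every $f$-nef $\mathbb Q$-Cartier Weil divisor restricting to $\cO_F(h)$ is $f$-positive.
\end{theorem}

The proof rests on a lower bound for the Hilbert function of an arbitrary subscheme $Z\subset F$ (Proposition \ref{prop:frob}). We reduce modulo $p$, take the Frobenius powers of the ideal of $Z$ in the ambient polynomial ring, and filter them by monomials in the equations of $F$. Since $F$ is smooth, each graded piece detects the whole Frobenius power of the ideal of $Z$ in $F$. This bounds the weight of a filtration of $H^0(\cO_F(h))$ from below by an average of its asymptotic weights in other degrees. For large $a$ these degrees are on average smaller than $h$, and this gives stability.

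Rescaled Hilbert functions of Frobenius powers come from Trivedi's work on Hilbert--Kunz density \cite{Tri}; see also the recent paper \cite{DH}. Filtering by the powers of an equation is also familiar in Hilbert--Kunz theory \cite{HM}. A different use of positive characteristic in slope problems, through Frobenius base change on $B$, is made in \cite{HZ}.

\medskip

In the second part we return to the setting of \cite{BS}, and remove the restrictions on $h$, $c$, $k$ and $r$.

\begin{theorem}[Theorem \ref{thm:formula}, Corollaries \ref{cor:balanced} and \ref{cor:smooth}]\label{intro:global}
Let $X\subset\pr_B(\cE)$ be a complete intersection of divisors $X_i\equiv k_iH-y_i\Sigma$, with $k_i\ge2$.
\begin{itemize}
\item[(A)] For every $h\ge1$, the number $e(\cO_X(h))$ is a linear combination of the self-intersections $(X_{i|X})^n$ with explicit positive coefficients.
\item[(B)] If $X$ is balanced, then for every $h\ge1$ the $f$-positivity of $\cO_X(h)$ is equivalent to \eqref{numerical}. If moreover $a>0$, the slope inequality is equivalent to \eqref{numerical}.
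\item[(C)] If $F$ is smooth, of any multidegree, then $\cO_X(h)$ is $f$-positive for every $h\ge1$. If moreover $a>0$, the slope inequality holds.
\end{itemize}
\end{theorem}

Part (C) combines (A) with an inequality of Benoist \cite{Ben}.

\begin{remark}
Theorem 1.3 of \cite{BS} concerns arbitrary families and $h=1$, under a hypothesis on the individual hypersurfaces that cut out $F$. We do not use it. In fact Remark \ref{rem:example} shows that it requires some further hypothesis on their intersection.
\end{remark}

\begin{remark}
We know of no actual exception in Theorem \ref{intro:slope}, and the bounds in Theorem \ref{intro:chow} are not optimized. Our estimates lose a shift of order $r$ in the degree, which they cannot recover when $a$ is small. For the finitely many remaining multidegrees we prove \eqref{slope} only for the families of Theorem \ref{intro:global}.
\end{remark}

\section{Hilbert functions on a smooth complete intersection}\label{sec:hilb}

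\begin{assumption}\label{ass:p}
In this section and in \S\ref{ssec:crit}, the ground field $K$ is uncountable, algebraically closed and of characteristic $p>0$. The letter $q$ denotes a power of $p$. We set $N=r-1$ and $S=K[x_0,\dots,x_N]$. The scheme $F\subset\pr^N$ is smooth of dimension $m=n-1=N-c\ge1$, and is defined by forms $g_1,\dots,g_c$ of degrees $k=(k_1,\dots,k_c)$.
\end{assumption}

For a closed subscheme $Z\subseteq F$, let $\phi_Z(l)$ be the rank of $S_l\to H^0(\cO_Z(l))$. This is a non-decreasing function of $l\in\mathbb Z$, and $\phi_F(l)=h^0(\cO_F(l))$. If $\fa\subseteq\cO_F$ is the ideal of $Z$, we write $Z^{(q)}\subseteq F$ for the subscheme defined by the ordinary power $\fa^q$.

\begin{notation}
It is convenient to write integrals over cubes as expectations. Let $u_1,\dots,u_c,v_1,\dots,v_N$ be independent and uniformly distributed in $[0,1)$. With $t_+=\max(t,0)$, put
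\[
U=\sum_i k_iu_i,\quad V=\sum_j v_j,\quad
\tphi_Z(x)=\Ex\,\phi_Z(\fl{x-V}),\quad \Psi(x)=\Ex\,(x-U)_+^m .
\]
The variable $U$ is symmetric about $k_J/2$.
\end{notation}

\subsection{Two ways of counting}

Fix $Z\subseteq F$, with saturated ideal $I\subseteq S$. Choose coordinates so that $x_0$ vanishes at no associated point of $Z$ or of $F$. Let $I'$ be the image of $I$ in $S'=S/(x_0)$, so that $\phi_Z(l)=\dim(S'/I')_{\le l}$. As usual, $I^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $I$.

A polynomial ring over $K$ is free over its subring of $q$-th powers, and the monomials with all exponents less than $q$ are a basis. Therefore
\[
\dim(S/I^{[q]})_l=\dim(S'/I'^{[q]})_{\le l}
=\sum_{\beta\in\{0,\dots,q-1\}^N}\phi_Z\Big(\Big\lfloor\frac{l-|\beta|}q\Big\rfloor\Big).
\]
(In the first case, the exponent of $x_0$ in the basis monomial is determined by $l$ and $\beta$.) For $l=\fl{qx}$ this is a Riemann sum, and so
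\begin{equation}\label{count1}
\tphi_Z(x)=\lim_q q^{-N}\dim(S/I^{[q]})_{\fl{qx}}=\lim_q q^{-N}\dim(S'/I'^{[q]})_{\le\fl{qx}}.
\end{equation}

Now let $(P,\fb)$ be either $(S,I)$ or $(S',I')$. Order $\mathbb N^c$ lexicographically. For $\kappa$ in the box $Q=\{0,\dots,q-1\}^c$, write $g^\kappa=\prod g_i^{\kappa_i}$ and define ideals of $P$ by
\[
\fb_\kappa=\fb^{[q]}+(g^{\kappa'}:\kappa'\in\mathbb N^c,\ \kappa'>\kappa),\qquad J_\kappa=(\fb_\kappa:g^\kappa).
\]
We have $g^{\kappa'}\in\fb^{[q]}$ when $\kappa'\notin Q$. So the $\fb_\kappa$ filter $P/\fb^{[q]}$, with quotients $(P/J_\kappa)(-\kappa\cdot k)$, and
\begin{equation}\label{count2}
\dim(P/\fb^{[q]})_l=\sum_{\kappa\in Q}\dim(P/J_\kappa)_{l-\kappa\cdot k}.
\end{equation}
Each $J_\kappa$ contains $g_1,\dots,g_c$. Multiplication by $g_i$ shows that $J_\kappa$ increases with each coordinate $\kappa_i$.

\subsection{The estimates}

The first estimate is where the smoothness of $F$ is essential.

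\begin{proposition}\label{prop:frob}
For every closed subscheme $Z\subseteq F$ and every $x\in\mathbb R$,
\[
\tphi_Z(x)\ge\limsup_q\ q^{-m}\,\Ex\,\phi_{Z^{(q)}}\big(\fl{q(x-U)}\big).
\]
\end{proposition}

\begin{proof}
Take $(P,\fb)=(S,I)$. We claim that every form $G\in J_\kappa$ vanishes on $Z^{(q)}$.

Trivialize $\cO(1)$ near a closed point of $F$. By smoothness, the completed local ring of $\pr^N$ at this point is $C[[T_1,\dots,T_c]]$, where $T_i$ is the germ of $g_i$ and the subring $C$ maps isomorphically onto the completed local ring of $F$. View $\fa$ as an ideal of $C$. Then $I$ generates $(\fa,T_1,\dots,T_c)$, so $I^{[q]}$ generates $(\fa^{[q]},T_1^q,\dots,T_c^q)$. Hence
\[
G\,T^\kappa\in(\fa^{[q]},T_1^q,\dots,T_c^q)+(T^{\kappa'}:\kappa'>\kappa).
\]
None of the monomials $T_i^q$, $T^{\kappa'}$ divides $T^\kappa$. Taking the coefficient of $T^\kappa$ we get $G_{|F}\in\fa^{[q]}\subseteq\fa^q$, as claimed.

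From \eqref{count2} we now obtain
\[
\dim(S/I^{[q]})_{\fl{qx}}\ge\sum_{\kappa\in Q}\phi_{Z^{(q)}}(\fl{qx}-\kappa\cdot k)
\ge q^c\,\Ex\,\phi_{Z^{(q)}}\big(\fl{q(x-U)}\big).
\]
For the second inequality, put $\kappa_i=\fl{qu_i}$ and use monotonicity. We conclude by \eqref{count1}.
\end{proof}

Next we bound the growth of $\tphi_Z$. The exponent below is $m$ rather than $N$, and this will make our results uniform in the codimension.

\begin{lemma}\label{lem:growth}
If $0<\tau\le x\le x'$, then
\[
\Prob(U\le x-\tau)\ \tphi_Z(x')\le(x'/\tau)^m\,\tphi_Z(x).
\]
\end{lemma}

\begin{proof}
Take $(P,\fb)=(S',I')$ and set $G_\kappa(l)=\dim(S'/J_\kappa)_{\le l}$. This number is non-decreasing in $l$ and non-increasing in each $\kappa_i$.

The ring $S'/(g_1,\dots,g_c)$ is a finite module over a polynomial ring $A$ in $m$ linear forms, generated in degrees at most $l_0$, say. Passing to initial submodules, we see that $S'/J_\kappa$ has the Hilbert function of a direct sum of quotients of $A$ by monomial ideals, with generators in degrees between $0$ and $l_0$.

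The proportion of monomials of degree $l$ lying outside a monomial ideal is non-increasing in $l$. Indeed, if a uniformly chosen monomial of degree $l$, with exponent $\alpha$, is multiplied by the $i$-th variable with probability $(\alpha_i+1)/(l+m)$, the result is uniform in degree $l+1$. The same monotonicity follows for the monomials of degree at most $l$. Hence
\[
G_\kappa(l')\le\binom{l'+m}{m}\binom{l-l_0+m}{m}^{-1}G_\kappa(l)\qquad\text{for }l'\ge l\ge l_0 .
\]
With $l=\fl{q\tau}$, formula \eqref{count2} then gives
\[
\dim(S'/I'^{[q]})_{\le\fl{qx'}}\le\sum_\kappa G_\kappa(\fl{qx'})\le\big((x'/\tau)^m+o(1)\big)\sum_\kappa G_\kappa(l).
\]

Let $Q_0=\{\kappa\in Q:\kappa\cdot k\le\fl{qx}-l\}$. Two functions on $Q$ which are non-increasing in each coordinate are non-negatively correlated. (This is Harris' inequality; it follows from Chebyshev's sum inequality, one coordinate at a time.) So
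\[
\dim(S'/I'^{[q]})_{\le\fl{qx}}\ge\sum_{\kappa\in Q_0}G_\kappa(l)\ge\frac{|Q_0|}{|Q|}\sum_{\kappa\in Q}G_\kappa(l).
\]
Since $|Q_0|/|Q|\to\Prob(U\le x-\tau)$, the lemma follows from \eqref{count1}.
\end{proof}

\begin{lemma}\label{lem:upper}
For every $h\ge0$ we have $\phi_F(h)\le\dfrac D{m!}\Psi(h+r/2)$.
\end{lemma}

\begin{proof}
Let $U'=\sum\fl{k_iu_i}$. The Hilbert series of $F$ is $(1-z)^{-m-1}\prod_i(1+z+\dots+z^{k_i-1})$. So, by the inequality between the arithmetic and geometric means,
\[
\phi_F(h)=D\ \Ex\Big[\mathbf 1_{U'\le h}\binom{h-U'+m}{m}\Big]\le\frac D{m!}\,\Ex\Big(h-U'+\frac{m+1}2\Big)_+^m .
\]
The variable $U-U'$ is independent of $U'$ and has mean $c/2$. As $r=m+1+c$, Jensen's inequality for the convex function $t_+^m$ concludes the proof.
\end{proof}

\section{Chow stability and $f$-positivity of arbitrary families}

\subsection{A numerical criterion}\label{ssec:crit}

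Fix $h\ge1$. A \emph{weighted basis} of $H^0(\cO_F(h))$ is a basis $(s_i)$ together with integers $w_i\ge0$, not all zero, with $\min w_i=0$. Let $z$ be the coordinate on $\pr^1$. The sections $z^{w_i}s_i$ define an ideal sheaf on $F\times\mathbb A^1$, which we extend trivially to an ideal sheaf $\cI$ on $F\times\pr^1$. Let $Y$ be the blow-up of $\cI$, and write $\cI\cO_Y=\cO_Y(-E)$. In this subsection $H$ is the pull-back of $\cO_F(1)$ to $Y$, and $\Phi$ is a fibre of $Y\to\pr^1$. Put
\[
\varepsilon=-(hH-E)^{m+1}.
\]
By Mumford's criterion \cite[Theorem 2.9]{Mum}, the embedding of $F$ by $|\cO_F(h)|$ is Chow stable if and only if every weighted basis satisfies
\begin{equation}\label{mumford}
\frac{\varepsilon}{(m+1)h^mD}<\frac{\sum_i w_i}{\phi_F(h)}.
\end{equation}

For $b\ge\max w_i$ the class $M_b=hH-E+b\Phi$ is nef. The numbers $\varepsilon_j=E\cdot M_b^j\cdot(hH)^{m-j}$ do not depend on $b$, and $\varepsilon=\varepsilon_0+\dots+\varepsilon_m$. Since some $w_i$ is zero, $E$ does not dominate $F$, and so $\varepsilon_0=0$. Since $E$ lies in a fibre, the Hodge index theorem gives
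\[
\varepsilon_{j+1}-\varepsilon_j=-E^2\cdot M_b^j\cdot(hH)^{m-1-j}\ge0 .
\]
Thus $0\le\varepsilon\le m\varepsilon_m$, and we obtain
\begin{equation}\label{IJ}
\varepsilon':=(m+1)\varepsilon_m-\varepsilon\ge\varepsilon/m .
\end{equation}
This inequality is standard in the theory of K-stability; compare \cite[\S7]{BHJ}.

For $j\ge0$, let $W_j$ be the span of the $s_i$ with $w_i\le j$. Let $Z_j\subset F$ be its base scheme, with ideal $\fa_j$. Then $Z_j$ is empty for $j\ge\max w_i$, and
\begin{equation}\label{weights}
\sum_iw_i=\sum_{j\ge0}\operatorname{codim}W_j\ge\sum_{j\ge0}\phi_{Z_j}(h).
\end{equation}

\begin{lemma}\label{lem:vol}
For every real $t>0$, with $\theta=t/h$,
\[
\liminf_q\ q^{-m}\sum_{j\ge0}\phi_{Z_j^{(q)}}(\fl{qt})\ge\frac{\theta^m\big(\varepsilon+(1-\theta)\varepsilon'\big)}{(m+1)!}.
\]
\end{lemma}

\begin{proof}
The left side is non-decreasing in $t$ and the right side is continuous, so we may assume $t\in\mathbb Z[1/p]$. Let $b$ be a large multiple of $h$. For large $q$ consider
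\[
H^0\big(F\times\pr^1,\cO(qt,q\theta b)\big)=\bigoplus_{l=0}^{q\theta b}H^0(\cO_F(qt))\,z^l .
\]
In the $l$-th summand, take the sections vanishing on $Z_j^{(q)}$, where $j=\fl{l/q}$. We get a subspace of codimension $q\sum_j\phi_{Z_j^{(q)}}(qt)$. Since $\fa_j^qz^{qj}\subseteq\cI^q$, this subspace embeds in $H^0(Y,q\Delta)$, where
\[
\Delta=tH+\theta b\,\Phi-E=\theta M_b-(1-\theta)E .
\]
Hence $(m+1)!$ times the lower limit in the statement is at least
\begin{equation}\label{covol}
(m+1)\theta b\,t^mD-\vol(\Delta).
\end{equation}

We have $M_b^{m+1}=(m+1)bh^mD-\varepsilon$ and $\Delta\cdot M_b^m=\theta M_b^{m+1}-(1-\theta)\varepsilon_m$. Both are positive for large $b$. We use the Khovanskii--Teissier inequality
\[
\vol(\Delta)\le(\Delta\cdot M_b^m)^{m+1}/(M_b^{m+1})^m .
\]
This is trivial if $\Delta$ is not big. Otherwise it follows from the superadditivity of $\vol^{1/(m+1)}$ on big classes, which holds in any characteristic \cite[Corollary 4.12]{LM}: differentiate $\vol(M+s\Delta)^{1/(m+1)}$ at $s=0$ for $M$ ample, and let $M$ tend to $M_b$. Expanding, we find
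\[
\vol(\Delta)\le\theta^{m+1}M_b^{m+1}-(m+1)\theta^m(1-\theta)\varepsilon_m+O(1/b).
\]
So \eqref{covol} is at least $\theta^{m+1}\varepsilon+(m+1)\theta^m(1-\theta)\varepsilon_m-O(1/b)$. Letting $b\to\infty$ gives the result.
\end{proof}

Define
\[
\Theta(x)=\Ex\big[(x-U)_+^m\,(h-x+U)\big].
\]

\begin{proposition}\label{prop:crit}
Suppose that there are $x\in\mathbb R$ and $\eta\in[0,1)$ such that:
\begin{enumerate}
\item[(1)] $\phi_Z(h)\ge(1-\eta)\tphi_Z(x)$ for every closed subscheme $Z\subseteq F$;
\item[(2)] $\Theta(x)\ge0$ and $(1-\eta)\Big(\Psi(x)+\dfrac{\Theta(x)}{mh}\Big)>\Psi(h+r/2)$.
\end{enumerate}
Then the embedding of $F$ by $|\cO_F(h)|$ is Chow stable.
\end{proposition}

\begin{proof}
Fix a weighted basis. Inequality \eqref{mumford} is clear if $\varepsilon=0$, so assume $\varepsilon>0$. Proposition \ref{prop:frob}, Fatou's lemma and Lemma \ref{lem:vol} with $t=x-U$ give
\[
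\sum_j\tphi_{Z_j}(x)\ge\frac{\varepsilon\,\Psi(x)+\varepsilon'\,\Theta(x)/h}{(m+1)!\,h^m}.
\]
By \eqref{weights}, \eqref{IJ} and the two hypotheses, and then by Lemma \ref{lem:upper},
\[
\sum_iw_i>\frac{\varepsilon\,\Psi(h+r/2)}{(m+1)!\,h^m}\ge\frac{\varepsilon\,\phi_F(h)}{(m+1)h^mD}.\qedhere
\]
\end{proof}

\subsection{Stability of the fibres}

We now check the hypotheses of Proposition \ref{prop:crit} in two ranges, still under Assumption \ref{ass:p}.

\begin{lemma}\label{lem:explicit}
If $k_J\ge r^4$ and $h\ge r^4/2$, conditions (1) and (2) hold with $x=h$ and $\eta=0$.
\end{lemma}

\begin{proof}
Condition (1) holds because $\phi_Z$ is non-decreasing.

Let $\ell=r^4/2\le\min(h,k_J/2)$, and let $\omega$ be the density of $U$. It is log-concave and symmetric about $k_J/2$, hence non-decreasing on $(0,\ell)$. The ratio $\Theta(h)/\Psi(h)$ is the barycentre of the measure $(h-v)_+^m\omega(v)\,dv$. On $(0,\ell)$ this measure has a non-decreasing density with respect to $(\ell-v)^mdv$, whose barycentre is $\ell/(m+2)$. The rest of its mass lies to the right of $\ell$. Since $m+2\le r$, we get
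\[
\frac{\Theta(h)}{mh\,\Psi(h)}\ge\frac{\ell}{m(m+2)h}>\frac{r^2}{2h}.
\]

Rescaling the $u_i$ shows that $\Psi(\lambda h)\le\lambda^N\Psi(h)$ for $\lambda\ge1$. Put $\zeta=rN/(2h)<r^{-2}$. Then
\[
\frac{\Psi(h+r/2)}{\Psi(h)}-1\le\exp(\zeta)-1\le\frac{\zeta}{1-r^{-2}}=\frac{r^3}{2h(r+1)}<\frac{r^2}{2h}.
\]
This proves (2).
\end{proof}

When the codimension is large and the degrees are small, we have to take $x$ closer to $h+r/2$.

\begin{lemma}\label{lem:uniform}
There is $a_0$, depending only on $m$, such that for $h\ge a\ge a_0$ conditions (1) and (2) hold for suitable $x$ and $\eta$.
\end{lemma}

\begin{proof}
In this proof, all implied constants and all lower bounds on $a$ depend only on $m$. Assume $a\ge2(m+1)$. From $c\le k_J/2$ we get $r\le2a$ and $k_J\le3a$. Put $y=h+r/2\le2h$.

\smallskip
\noindent\emph{Step 1: a lower bound for $\Theta(y)$.}
Let $U_0=U-r/2$, so that $\Theta(y)=\Ex[(h-U_0)_+^mU_0]$. The variable $U_0$ is symmetric about $a/2$. Since $\sum(k_i-1)=a+m+1$, its variance is $\sum k_i^2/12\le a^2/12+O(a)$. For large $a$, Chebyshev's inequality gives $\Prob(|U_0-a/2|>a/3)\le4/5$, and hence
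\[
\Prob(a/6\le U_0\le a/2)\ge1/10 .
\]
On this event $h-U_0\ge h/2$. Moreover, $U$ is at least the sum of the fractional parts of the $k_iu_i$, which has mean $c/2$ and variance $c/12$. So $\Ex(-U_0)_+\le\sqrt c+(m+1)/2=O(\sqrt a)$. With $\gamma=2^{-m}/100$ and $a$ large, we obtain
\[
\Theta(y)\ge(h/2)^m\frac a{60}-(2h)^mO(\sqrt a)\ge\gamma\,ah^m .
\]

\smallskip
\noindent\emph{Step 2: the choice of $x$.}
Let $x=y-\xi a$, with $0<\xi\le1/4$. On $(-\infty,2h]$ the functions $t_+^m$ and $t_+^m(h-t)$ have Lipschitz constants $O(h^{m-1})$ and $O(h^m)$. Hence
\[
|\Psi(x)-\Psi(y)|=O(\xi ah^{m-1}),\qquad|\Theta(x)-\Theta(y)|=O(\xi ah^m).
\]
We can therefore fix $\xi$, depending only on $m$, so that $\Theta(x)\ge0$ and
\begin{equation}\label{margin}
\Psi(x)+\frac{\Theta(x)}{mh}\ge\Psi(y)+\frac{\gamma}{2m}\,ah^{m-1}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the choice of $\eta$.}
There is a constant $C=C(m)$ such that, for every $Z$,
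\begin{equation}\label{shift}
\tphi_Z(x+N)\le(1+Ca/h)\,\tphi_Z(x).
\end{equation}
Indeed, if $h\le8a$, apply Lemma \ref{lem:growth} with $\tau=x-k_J/2\ge h/4$. The probability there is $1/2$, and $(x+N)/\tau\le16$. If $h>8a$, apply it with $\tau=x-k_J\ge h/2$. The probability is then $1$, and $(x+N)/\tau\le1+10a/h$.

Let $\varpi=\Prob(\fl{x-V}>h)$. This event implies $V\le N/2-\xi a$, so Chebyshev's inequality gives $\varpi\le N/(12\xi^2a^2)=O(1/a)$. As $0\le V\le N$,
\[
\tphi_Z(x)\le(1-\varpi)\phi_Z(h)+\varpi\,\phi_Z(\fl x)\le(1-\varpi)\phi_Z(h)+\varpi\,\tphi_Z(x+N).
\]
Together with \eqref{shift}, this proves (1) with
\[
\eta=\frac{\varpi}{1-\varpi}\cdot\frac{Ca}h=O(1/h).
\]
The left side of \eqref{margin} is $O(h^m)$, so multiplying it by $1-\eta$ lowers it by $O(h^{m-1})$. For large $a$ this is less than $\gamma ah^{m-1}/(2m)$, and (2) follows.
\end{proof}

From now on we work over $\mathbb C$, and $a_0(n)$ is the constant of Lemma \ref{lem:uniform} for $m=n-1$.

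\begin{theorem}\label{thm:chow}
Let $F$ be a smooth complex complete intersection. If one of the conditions (i), (ii), (iii) of Theorem \ref{intro:chow} holds, then the embedding of $F$ by $|\cO_F(h)|$ is Chow stable.
\end{theorem}

\begin{proof}
Fix a weighted basis, and suppose first that (i) or (ii) holds. The variety $F$, the basis and the blow-up $Y$ are defined over a finitely generated subring of $\mathbb C$. Reduce them at a general closed point of its spectrum and extend the residue field. We get a smooth complete intersection of the same multidegree as in Assumption \ref{ass:p}, with a weighted basis. By generic flatness, the number $\varepsilon$ is unchanged. So \eqref{mumford} follows from Proposition \ref{prop:crit} and Lemmas \ref{lem:explicit} and \ref{lem:uniform}.

In case (iii), it remains to treat $h<r^4/2$, and we may assume $\varepsilon>0$. Choose an integer $l$ with $r^4/2\le lh<r^4$. Then $H^0(\cO_F(h))=S_h$ and $H^0(\cO_F(lh))=S_{lh}$, where $S$ is now the complex polynomial ring.

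The top exterior power of the surjection $\Sym^lS_h\to S_{lh}$ is a non-zero vector in a representation of $SL(S_h)$, and it is fixed by $SL_r$. By Kempf's theorem \cite[\S3]{Kem}, the stabilizer of a non-zero unstable vector lies in a proper parabolic subgroup. Since $SL_r$ acts irreducibly on $S_h$, our vector is semistable.

Now choose a basis of $S_{lh}$ among the monomials of degree $l$ in the $s_i$, greedily in order of increasing weight. Its total weight is minimal, so by semistability its average weight is at most $l\sum w_i/\phi_F(h)$. Its ideal is $\cI^l$, so its invariant is $l^{m+1}\varepsilon$. Inequality \eqref{mumford} holds for this basis by case (ii), and dividing by $l$ gives \eqref{mumford} for the original one.
\end{proof}

\subsection{The slope inequality}

We use the following result of Cornalba and Harris \cite{CH} and Bost \cite[Theorem 3.3]{Bost}; see \cite[Theorem 2.1]{BS}.

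\begin{theorem}[Cornalba--Harris, Bost]\label{thm:CHB}
Let $f\colon X\to B$ be a fibration and let $L$ be an $f$-nef line bundle. If $|L_{|F}|$ embeds the general fibre as a Chow semistable variety, then $e(L)\ge0$.
\end{theorem}

\begin{theorem}\label{thm:fpos}
Let $f\colon X\to B$ be a fibration with $X$ normal, whose general fibre $F$ is a smooth complete intersection. Let $L$ be an $f$-nef $\mathbb Q$-Cartier Weil divisor with $\cO_F(L)\cong\cO_F(h)$. If one of the conditions (i), (ii), (iii) of Theorem \ref{intro:chow} holds, then $L$ is $f$-positive.
\end{theorem}

\begin{proof}
Let $\mathcal G=f_*\cO_X(L)$, and let $f'\colon X'\to B$ be the closure of the image of $X$ in $\pr_B(\mathcal G)$, with tautological divisor $L'$. Over a dense open subset of $B$ we have $(X',L')\cong(X,L)$. The sheaf $f'_*\cO_{X'}(L')$ contains $\mathcal G$ and has the same rank. So Theorems \ref{thm:chow} and \ref{thm:CHB} give
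\[
L'^n\ge n\frac{L_{|F}^{n-1}}{h^0(F,L_{|F})}\deg\mathcal G .
\]
On the normalized graph of $X\dashrightarrow X'$, the pull-backs satisfy $L\sim_{\mathbb Q}L'+\Gamma$, where the fixed part $\Gamma$ is an effective vertical $\mathbb Q$-divisor. Both $L$ and $L'$ are nef over $B$, so
\[
L^n-L'^n=\sum_{j=0}^{n-1}\Gamma\cdot L^j\cdot L'^{\,n-1-j}\ge0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:slope}
Let $f$ be as in Theorem \ref{thm:fpos}, with $K_X$ $\mathbb Q$-Cartier and $f$-nef. If $a\ge a_0(n)$, or if $k_J\ge r^4$, then $lK_f$ is $f$-positive for every $l\ge1$. For fixed $n$, only finitely many multidegrees have $a<a_0(n)$, and all of them have $c<a_0(n)+n$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:fpos} with $h=la$, noting that $k_J\ge r^4$ implies $a\ge r^4/2$. The last assertion follows from $a=\sum(k_i-1)-n$.
\end{proof}

\begin{remark}
If $n\ge4$, then $\operatorname{Pic}F$ is generated by $\cO_F(1)$. So if all the $k_i$ are at least $r^4$, every $f$-ample line bundle on $X$ is $f$-positive.
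\end{remark}

\section{Complete intersections in a projective bundle}

\subsection{$f$-positivity of $\cO_X(h)$ for every $h$}

\begin{assumption}\label{ass:global}
Let $\cE$ be a vector bundle of rank $r$ and slope $\mu$ on $B$, and let $\pi\colon\pr_B(\cE)\to B$ be the bundle of its rank one quotients. For $i=1,\dots,c$, let $X_i\in|k_iH-\pi^*M_i|$, with $k_i\ge2$ and $\deg M_i=y_i$. The scheme $X=\bigcap X_i$ is irreducible of dimension $n=r-c\ge2$, and $f=\pi_{|X}$ is surjective.
\end{assumption}

Put $\delta_i=\mu-y_i/k_i$ and $\delta=\sum\delta_i$, so that \eqref{numerical} reads $\delta\ge0$. Let
\[
\Omega_h=\{(j,\alpha)\in\mathbb N^c\times\mathbb N^n:\ j_i<k_i\text{ for all }i,\ |j|+|\alpha|=h\}.
\]
The Hilbert series of $F$ shows that $\Omega_h$ has $\phi(h):=h^0(\cO_F(h))$ elements. Let $\rho_i(h)$ be the mean of $j_i$ over $\Omega_h$. It is positive for $h\ge1$.

\begin{theorem}\label{thm:formula}
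Under Assumption \ref{ass:global}, for every $h\ge1$,
\[
e(\cO_X(h))=h^{n-1}D\sum_{i=1}^c\rho_i(h)\,(\delta+n\delta_i)=h^{n-1}\sum_{i=1}^c\frac{\rho_i(h)}{k_i^n}\,(X_{i|X})^n .
\]
\end{theorem}

\begin{proof}
We have $H^{n-1}\cdot F=D$ and $H^n\cdot X=D(n\mu+\delta)$. Hence $(X_{i|X})^n=k_i^nD(\delta+n\delta_i)$, which gives the second equality.

For $I\subseteq\{1,\dots,c\}$, put $k_I=\sum_{i\in I}k_i$. The Koszul resolution of $\cO_X(h)$ remains exact after applying $\pi_*$ (see \cite[\S3.1]{BS}). It gives
\[
\deg f_*\cO_X(h)=\sum_{I:\,k_I\le h}(-1)^{|I|}\binom{h-k_I+r-1}{r-1}\Big(h\mu-\sum_{i\in I}k_i\delta_i\Big).
\]
The coefficient of $h\mu$ is $\phi(h)$. The coefficient $\psi_i(h)$ of $k_i\delta_i$ has generating function
\[
\frac{z^{k_i}\prod_{l\ne i}(1-z^{k_l})}{(1-z)^r}=\frac{z^{k_i}}{1-z^{k_i}}\sum_h\phi(h)z^h .
\]
Therefore $\psi_i(h)=\sum_{l\ge1}\phi(h-lk_i)=\sum_{\Omega_h}\fl{\alpha_1/k_i}$. Substituting in \eqref{fpos},
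\[
e(\cO_X(h))=h^{n-1}D\sum_i\delta_i\Big(h-nk_i\frac{\psi_i(h)}{\phi(h)}\Big).
\]

Exchanging $j_i$ with the remainder of $\alpha_1$ modulo $k_i$, while keeping $\fl{\alpha_1/k_i}$ and the other coordinates fixed, is an involution of $\Omega_h$. So this remainder has mean $\rho_i(h)$. By symmetry in the coordinates of $\alpha$, the mean of $n\alpha_1$ is $h-\sum_l\rho_l(h)$. It follows that
\[
h-nk_i\frac{\psi_i(h)}{\phi(h)}=\sum_l\rho_l(h)+n\rho_i(h),
\]
and this gives the first equality.
\end{proof}

By adjunction, $\omega_f$ differs from $\cO_X(a)$ by the pull-back of a line bundle on $B$. Such a twist does not change \eqref{fpos}. So for $a>0$ the slope inequality is the $f$-positivity of $\cO_X(a)$.

\begin{corollary}\label{cor:balanced}
If $X$ is balanced, the following are equivalent:
\begin{enumerate}
\item inequality \eqref{numerical} holds;
\item $\cO_X(h)$ is $f$-positive for some $h\ge1$;
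\item $\cO_X(h)$ is $f$-positive for every $h\ge1$.
\end{enumerate}
If $ck>r$, they are also equivalent to the slope inequality.
\end{corollary}

\begin{proof}
The $\rho_i(h)$ are all equal, so $e(\cO_X(h))=h^{n-1}D\,\rho_1(h)\,r\,\delta$.
\end{proof}

\subsection{The case of a smooth general fibre}

The next statement is Benoist's inequality for the weights of the equations of a smooth complete intersection \cite[\S3]{Ben}, applied to the Harder--Narasimhan filtration. We include a short proof along the same lines.

\begin{proposition}\label{prop:benoist}
If $F$ is smooth, then $\delta+n\delta_i\ge0$ for every $i$.
\end{proposition}

\begin{proof}
Put $\nu_i=y_i/k_i$, and suppose that $\nu_1$ is the largest of these numbers. Let $\lambda_0\le\dots\le\lambda_N$ be the Harder--Narasimhan slopes of $\cE$, repeated according to the ranks. We have to show that
\begin{equation}\label{goal}
\sum_j\lambda_j\ge\sum_i\nu_i+n\nu_1 .
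\end{equation}
Choose a basis $x_0,\dots,x_N$ of the generic fibre of $\cE$ adapted to the filtration, and give $x_j$ the weight $\lambda_j$. The equation $g_i$ of $X_i$ comes from a map $\cO_B(M_i)\to\Sym^{k_i}\cE$. In characteristic zero, the filtration of $\Sym^{k_i}\cE$ by weight is its Harder--Narasimhan filtration. So all the monomials of $g_i$ have weight at least $k_i\nu_i$.

\smallskip
\noindent\emph{Claim.} Let $0\le s\le v\le N$. If $\lambda_v<\nu_1$ and at most $v-s$ indices $i$ satisfy $\nu_i\le\lambda_v$, then $\lambda_v+\lambda_{N-s}\ge2\nu_1$.

\smallskip
Suppose not, and let $\Lambda=\{x_{v+1}=\dots=x_N=0\}\cong\pr^v$. Every $g_i$ with $\nu_i>\lambda_v$ vanishes on $\Lambda$. For $u\le N-s$ we have $\lambda_u+(k_1-1)\lambda_v<k_1\nu_1$, so $\partial g_1/\partial x_u$ vanishes on $\Lambda$ too. There remain at most $v-s$ equations and $s$ partial derivatives of $g_1$. They have a common zero on $\Lambda$, which is a singular point of the geometric generic fibre. This proves the claim.

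\smallskip
Consider the triples $(v,s,I)$ with $I\subseteq\{1,\dots,c\}$, $s\ge0$, $v=s+|I|$, $v+s\le r$ and
\[
\sum_{j<v}\lambda_j+\sum_{j>N-s}\lambda_j\ge\sum_{i\in I}\nu_i+2s\nu_1 .
\]
One such triple is $(0,0,\emptyset)$. Take one with $v$ maximal, and suppose that $v+s<r$ and $\lambda_v<\nu_1$. If some $i\notin I$ has $\nu_i\le\lambda_v$, then $(v+1,s,I\cup\{i\})$ is another such triple. Otherwise the claim gives $\lambda_v+\lambda_{N-s}\ge2\nu_1$, which forces $v<N-s$, and $(v+1,s+1,I)$ is another such triple. Both cases contradict maximality.

So $\lambda_j\ge\nu_1$ for all $j$ with $v\le j\le N-s$. Then $\sum_j\lambda_j\ge\sum_{i\in I}\nu_i+(r-|I|)\nu_1$, which implies \eqref{goal}.
\end{proof}

Combining this with Theorem \ref{thm:formula}, we complete the proof of Theorem \ref{intro:global}.

\begin{corollary}\label{cor:smooth}
Under Assumption \ref{ass:global}, suppose that $F$ is smooth. Then $\cO_X(h)$ is $f$-positive for every $h\ge1$. If $F$ is of general type, the slope inequality holds.\qed
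\end{corollary}

\begin{remark}\label{rem:example}
Neither corollary holds without its hypothesis. Let $B=\pr^1$ and $\cE=\cO(1)^{\oplus3}\oplus\cO^{\oplus(r-3)}$. Let $X_2\in|k_2H-k_2\Sigma|$ be defined by the equation $g_2$ of a smooth plane curve in the first three coordinates. Let $X_1$ be a general member of the free linear system $|k_1H|$. By Bertini's theorem, $X=X_1\cap X_2$ satisfies Assumption \ref{ass:global}. Here $\delta_1=3/r$ and $\delta_2=3/r-1$.

If $r=6$ and $k_1<k_2$, then $\delta=0$ and $\rho_1(k_1)<\rho_2(k_1)$. So \eqref{numerical} holds, but $\cO_X(k_1)$ is not $f$-positive.

If $r\ge7$ and $k_1=k_2=k\ge r$, then $\delta<0$, so no $\cO_X(h)$ with $h\ge1$ is $f$-positive. The general fibre is singular, but it is the intersection of the two \emph{smooth} hypersurfaces $g_1=0$ and $g_1+tg_2=0$, for general $t$. Their log canonical thresholds equal $1\ge r/k$. Thus Theorem 1.3 of \cite{BS} does not hold as stated. The reason is that, contrary to \cite[Proposition 2.2]{BS}, a proper intersection of Chow stable hypersurfaces can be unstable, as this fibre is by Theorem \ref{thm:CHB}.
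\end{remark}

\end{document}
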